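\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[colorlinks = true, linkcolor = blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R} \def\Z{\mathbb Z} \def\C{\mathbb C} \def\N{\mathbb N}
\def\F{\mathbb F} \def\E{\mathbb E} \def\K{\mathbb K}
\def\GL{\mathrm{GL}} \def\SU{\mathrm{SU}}

\title{Roots in Cosets and the Power Maps of Solvable Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a nilpotent normal subgroup of a group $G$, whose central factors are finite-dimensional $\F$-vector spaces with a linear action of $G$. For $G/N$ abelian and $k$ coprime to the characteristic, Dani and Mandal characterised the cosets of $N$ that consist of $k$-th powers, in terms of these linear actions. We prove their criterion for locally nilpotent $G/N$, over all infinite fields and over all finite fields outside an explicit list of exceptions, each of which does occur. For arbitrary $G/N$ we give a criterion in terms of conjugacy classes, and show that none in terms of the linear actions can exist, even for metabelian $G/N$. These actions nevertheless decide the surjectivity of the $k$-th power map whenever $G/N$ is virtually solvable and linear. In particular, if a power map of a solvable linear group is surjective, then it is surjective on every centraliser.
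\end{abstract}

\section{Introduction}

For a group $G$ and $k\in\N$, let $P_k$ be the map $g\mapsto g^k$ on $G$. Its surjectivity is closely related to that of the exponential map in Lie groups. It was studied by Chatterjee for connected solvable Lie groups \cite{C} and for algebraic groups \cite{C1,C2}; see also Steinberg \cite{St}. Following work of Dani \cite{D} on the exponential map, Dani and Mandal \cite{DM} treated abstract groups $G$ with a suitable nilpotent normal subgroup $N$. They described the cosets of $N$ contained in $P_k(G)$ when $G/N$ is abelian. One half of their theorem was later applied to profinite quotients by Mandal and Raja \cite{MR}. Our aim is to find how far the assumptions on $G/N$ and on $k$ can be removed.

Let $\F$ be a field. We call $(G,N)$ an {\it $\F$-pair} if $N$ is given with a central series $N=N_0\supset\cdots\supset N_r=\{e\}$, consisting of normal subgroups of $G$, such that each $V_j=N_{j-1}/N_j$ is a finite-dimensional $\F$-vector space on which $G$ acts linearly by conjugation. Put $A=G/N$. An element $b\in A$ acts on each $V_j$, and we write $\theta(b)=1+b+\cdots+b^{k-1}$ for the resulting operator. For $a=xN\in A$ let
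$$B=B(a)=\{b\in A\mid b^k=a\},$$
$$B^*=B^*(a)=\{b\in B\mid \theta(b)\text{ is invertible on every }V_j\}.$$
Suppose that $k$ is coprime to the characteristic of $\F$, by which we mean that $k\neq0$ in $\F$. Then $\ker(a-1)=\ker(b-1)\oplus\ker\theta(b)$ for $b\in B$. So $B^*$ consists of the roots of $a$ that fix every vector fixed by $a$, which is its definition in \cite{DM}. For such $k$, Theorem~1.1 of \cite{DM} gives
\begin{equation}\tag{C}\label{crit}
xN\subset P_k(G)\quad\Longleftrightarrow\quad B^*\neq\emptyset
\end{equation}
when $A$ is abelian, and the implication from right to left for all $A$.

We say that $(\F,k)$ is {\it admissible} if $k$ is coprime to the characteristic of $\F$ and, in case $\F$ is finite with $q$ elements, no prime divisor $\ell$ of $k$ satisfies either of the following:
\begin{itemize}
\item[(E1)] $\ell=2$, and $q-1$ or $q+1$ is a power of $2$;
\item[(E2)] $\ell$ is odd, and $\ell+1$ is a power of $q$.
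\end{itemize}
Our main result is the following.

\begin{theorem}\label{T1}
Let $(G,N)$ be an $\F$-pair, $k\in\N$ and $a=xN\in A$.

i) For $b\in B$, the map $P_k$ takes the coset $b$ onto $xN$ if and only if $b\in B^*$, and it then does so bijectively.

ii) Let $k$ be coprime to the characteristic of $\F$. Then $g\in xN$ has a $k$-th root in the coset $b\in B$ if and only if $b$ fixes the $N$-conjugacy class of $g$.

iii) Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\langle B\rangle$ is locally nilpotent and $(\F,k)$ is admissible;
\item[(b)] $\langle B\rangle$ is abelian and $k$ is coprime to the characteristic of $\F$;
\item[(c)] $\langle B\rangle$ is locally nilpotent, $k=0$ in $\F$, and $G$ splits over $N$;
\item[(d)] $B$ has smaller cardinality than $\F$.
\end{itemize}
Then there is $g\in xN$ such that $y\mapsto yN$ is a bijection from the set of $k$-th roots of $g$ onto $B^*$. In particular \eqref{crit} holds.
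\end{theorem}

Case (b) contains the theorem of \cite{DM}, and we follow that paper in working down the central series. Assertion (ii) is elementary. It is an abstract counterpart of the centraliser criteria for algebraic groups in \cite{C1,C2}; for finite quotients compare also \cite{J}. The main assertion is (iii)(a), which we reduce to the existence of regular orbits for certain affine actions.

We shall see that \eqref{crit} can fail when $A$ is solvable and linear. It remains valid, however, if it is applied to all cosets at once. Below, a linear group is any subgroup of $\GL_n(\K)$ for any field $\K$, which need not be related to $\F$.

\begin{theorem}\label{T2}
Let $(G,N)$ be an $\F$-pair and let $k$ be coprime to the characteristic of $\F$. Suppose that $A$ is locally nilpotent, or that the quotient of $A$ by some central subgroup is a virtually solvable linear group. Then $P_k:G\to G$ is surjective if and only if $B^*(a)\neq\emptyset$ for all $a\in A$.
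\end{theorem}

The proof also settles the question of surjectivity for all solvable linear groups. We write $Z_G(\cdot)$ for centralisers and $Z(\cdot)$ for centres.

\begin{corollary}\label{lin}
For a virtually solvable linear group $G$ and $k\in\N$ the following are equivalent:

i) $P_k$ is surjective on $G$;

ii) every $g\in G$ has a $k$-th root in $Z(Z_G(g))$;

iii) $P_k$ is surjective on the centraliser of every subset of $G$.
\end{corollary}

A fourth equivalent condition, in terms of a triangular form, is given in \S\,4. Related results for solvable algebraic groups and connected solvable Lie groups are in \cite{C,C1,DM}. Here $G$ need not be closed in any topology, nor contain the Jordan components of its elements.

The next corollary is known when $G/N$ is abelian \cite{D,DM}.

\begin{corollary}\label{exp}
Let $G$ be a connected Lie group and $N$ a closed, simply connected, nilpotent normal subgroup such that $G/N$ is nilpotent. Let $V_j$ be the lower central factors of $N$. A coset $a=xN$ lies in the image of the exponential map if and only if some one-parameter subgroup of $G/N$ through $a$ fixes all the vectors of the $V_j$ that are fixed by $a$.
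\end{corollary}

Finally, we show that the hypotheses are sharp.

\begin{theorem}\label{T3}
i) Given $\F$ and $k$, \eqref{crit} holds for all $\F$-pairs with nilpotent $A$ if and only if $(\F,k)$ is admissible.

ii) Let $\mathcal V$ be a variety of solvable groups containing $\Z$. Then \eqref{crit} holds for all admissible $(\F,k)$ and all $\F$-pairs with $A\in\mathcal V$ if and only if every group in $\mathcal V$ is locally nilpotent.

iii) For every $\F$ and $k\geq2$ there is an $\F$-pair, with $N$ abelian and $A$ metabelian, in which the coset over some $a\in A$ consists of $k$-th powers, while the coset over $a$ in $N\rtimes A$ does not.

iv) The conclusion of Theorem~\ref{T2} fails for a metabelian group $A$, and also for $A=\SU(2)$.
\end{theorem}

By (iii), no condition on the modules $V_j$ alone can replace \eqref{crit} for general $A$.

In \S\,2 we collect the results on orbits, which are used in \S\,3 to prove Theorem~\ref{T1}. Theorem~\ref{T2} and Corollary~\ref{lin} are proved in \S\,4, and Corollary~\ref{exp} in \S\,5. In \S\,6 we give the examples that establish Theorem~\ref{T3}.

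\section{Results on orbits of affine actions}

Let $\pi$ be the set of primes dividing $k$. A group is {\it $k$-divisible} if $P_k$ is surjective on it, and {\it uniquely $k$-divisible} if $P_k$ is bijective. An affine space over an abelian group $W$ is a set on which $W$ acts simply transitively. A finite group of affine transformations whose order is invertible on $W$ has a fixed point, namely the barycentre of any orbit. We call a point {\it free} if its stabiliser is trivial.

We use two classical theorems (see \cite[\S\,15.1]{R}). A locally solvable linear group is solvable (Zassenhaus). A solvable linear group has a subgroup of finite index that is triangularisable over the algebraic closure (Lie--Kolchin--Mal'cev).

\begin{lemma}\label{abel}
Let $D$ be an abelian group of affine transformations of an affine space over a uniquely $k$-divisible abelian group $W$. If $D$ has exponent dividing $k$ and only finitely many linear parts, then it has a free point.
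\end{lemma}

\begin{proof}
There is no nontrivial translation in $D$. So $D$ is finite and has a fixed point, and we may assume that it acts linearly on $W$. The ring $\Z[1/k][D]$ is the product of the rings $\Z[1/k][\chi(D)]$, where $\chi$ runs over the characters of $D$ up to Galois conjugacy. Accordingly $W=\bigoplus W_\chi$. If $\chi(d)\neq1$ then $\chi(d)-1$ is a unit of $\Z[1/k][\chi(D)]$, so $d$ fixes no nonzero element of $W_\chi$. Hence an element with a nonzero component in every nonzero $W_\chi$ is free.
\end{proof}

Regular orbits of finite nilpotent linear groups were studied by Berger \cite{B}, Hargraves \cite{H}, and Huppert and Manz \cite{HM}, among others. The next lemma is proved by the method that is standard in that subject. We give the details because we need a condition on the field alone.

\begin{lemma}\label{fin}
Let $\F$ be finite and $(\F,k)$ admissible, and let $W$ be a finite-dimensional $\F$-vector space. Then every nilpotent $\pi$-subgroup $D$ of $\GL(W)$ has a free vector.
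\end{lemma}

\begin{proof}
Let $q=|\F|$. We first note that for $\ell\in\pi$ no number $q^f-1>1$ is a power of $\ell$. For $\ell=2$, such a power would give (E1). For odd $\ell$, if $q^f=\ell^i+1$ then $q^f$ is a power of $2$. So $i$ is odd, as one sees modulo $4$, and the odd number $(\ell^i+1)/(\ell+1)$ equals $1$. This gives (E2).

By Maschke's theorem we may assume that $D$ is irreducible and nontrivial. Let $r(D)$ be the number of free vectors and $D_\ell$ the Sylow $\ell$-subgroup. Put $c_2=3$ and $c_\ell=2$ for odd $\ell$. We prove by induction on $\dim W$ that
\begin{equation}\label{count}
r(D)\geq c_\ell|D_\ell|\quad\text{for every prime $\ell$ dividing }|D|.
\end{equation}

Suppose that $D$ is imprimitive. Maximal subgroups of $D$ are normal, so there are a normal subgroup $D^0$ of prime index $\ell$ and a decomposition $W=W_1\oplus\cdots\oplus W_\ell$ into irreducible $D^0$-modules permuted cyclically by $D/D^0$. Let $E$ be the image of $D^0$ in $\GL(W_1)$. Choose $s\in D_\ell\setminus D^0$ and identify $W_1$ with $W_{i+1}=s^iW_1$ through $s^i$, for $0\le i<\ell$. Then $D^0$ embeds in $E^\ell$, and $|D_\ell|\leq\ell|E_\ell|^\ell$. For a prime $\ell'\neq\ell$ the group $D_{\ell'}$ commutes with $s$, so $D_{\ell'}\cong E_{\ell'}$. Also $E_\ell$ is nontrivial, since otherwise $s$ would be central of order $\ell$ and its fixed space would be a proper nonzero submodule.

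By induction, the free vectors of $E$ form $m\geq c_\ell$ orbits of $E_\ell$. Consider a tuple $(w_1,\dots,w_\ell)$ of free vectors of $E$, not all in one $E_\ell$-orbit. Its stabiliser meets $D^0$ trivially. If nontrivial, the stabiliser would contain an element of $D_\ell\cap D^0s$, and this would put all the $w_i$ in one $E_\ell$-orbit. So the tuple is free, and
$$r(D)\geq(m^\ell-m)|E_\ell|^\ell .$$
Since $m^\ell-m\geq c_\ell\ell$, we get \eqref{count} for $\ell$. Since $m^\ell-m\geq m$, we have $r(D)\geq r(E)$, which gives \eqref{count} for the other primes.

Now let $D$ be primitive. By Clifford's theorem every abelian normal subgroup spans a field, and so is cyclic. A group of prime power order with this property is cyclic, generalised quaternion, or dihedral or semidihedral of order at least $16$ \cite[Theorem~5.4.10]{G}. If all the $D_\ell$ are of the first two types, then every element of prime order is central, and all nonzero vectors are free. Then $r(D)=|W|-1$ is a multiple of $|D_\ell|$ but not a power of $\ell$, and \eqref{count} follows.

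In the remaining case $D$ has a cyclic subgroup $C$ of index $2$, and an involution $s\notin C$ that does not centralise $C$. The field $\E$ spanned by $C$ is a quadratic extension of the fixed field of $s$; let the latter have $q_0$ elements. If $w\ne 0$ is fixed by $s$ then $\E w$ is $D$-invariant. So we may identify $W$ with $\E$, with $s$ acting as $z\mapsto z^{q_0}$. The involutions outside $C$ are the $cs$ with $c\in C$ and $c^{q_0+1}=1$. These $c$ form a $2$-group, as the odd part of $C$ is central. Its order $n$ divides $q_0+1$, and the structure of $D_2$ gives $n\geq4$ and $|D_2|\leq4n$.

Since $4$ divides $q_0+1$, the number $q_0$ is an odd power of $q$, and $q+1$ divides $q_0+1$. As (E1) fails, $q_0+1$ is not a power of $2$, so $q_0+1\geq3n\geq12$. A nonzero vector that is not free is fixed by one of the $n$ involutions above, each of which fixes $q_0-1$ nonzero vectors. Hence
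$$r(D)\geq(q_0-1)(q_0+1-n)\geq2n(q_0-1).$$
This is at least $20n\geq3|D_2|$. For odd $\ell$ the group $D_\ell$ lies in the fixed field of $s$, so $|D_\ell|\leq q_0-1$. This proves \eqref{count}.
\end{proof}

\begin{lemma}\label{inf}
Let $\F$ be infinite and $k$ coprime to its characteristic. Then every locally nilpotent $\pi$-subgroup $D$ of $\GL_n(\F)$ has a free vector in $\F^n$.
\end{lemma}

\begin{proof}
A subgroup of finite index in $D$ is triangularisable over $\overline\F$. Since $D$ has no nontrivial unipotent element, that subgroup is abelian and diagonalisable. Let $\lambda_1,\dots,\lambda_n$ be the coordinate forms of a diagonalising basis, and let $T$ be the group of all elements of $D$ that are diagonal in it. Let $Td_1,\dots,Td_m$ be the other cosets of $T$. For each $j$ choose $i(j)$ such that $\lambda_{i(j)}\circ d_j$ is not proportional to $\lambda_{i(j)}$. Let $\mu$ be the group of $\pi$-elements of $\overline\F^*$. A vector $v$ is free provided that
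$$\lambda_i(v)\neq0\ \text{ for all }i,\qquad \lambda_{i(j)}(d_jv)/\lambda_{i(j)}(v)\notin\mu\ \text{ for all }j.$$
Let $\F_0$ be a finitely generated subfield of $\F$, and let $\F_1$ be obtained by adjoining to it the coefficients of these finitely many forms. For $v\in\F_0^n$ the conditions exclude at most $n+m|\mu\cap\F_1|$ proper subspaces of $\F_0^n$. It suffices to make this number smaller than $|\F_0|$.

If $\F$ is not algebraic over a finite field, take $\F_0$ infinite; the finitely generated field $\F_1$ contains only finitely many roots of unity. Otherwise take $|\F_0|=p^f$ with $f$ large. Then $\F_1$ lies in the field of order $p^{cf}$, with $c$ independent of $f$. For $\ell\in\pi$ the $\ell$-adic valuation of $p^s-1$ exceeds that of $s$ by a bounded amount at most. Hence $|\mu\cap\F_1|=O(f)$, which is enough.
\end{proof}

\begin{proposition}\label{orbit}
Let $(\F,k)$ be admissible. Let $D$ be a locally nilpotent group of affine transformations of a finite-dimensional affine space over $\F$, generated by elements of order dividing $k$. Then $D$ has a free point.
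\end{proposition}

\begin{proof}
Being locally nilpotent and generated by $\pi$-elements, $D$ is a locally finite $\pi$-group. Each finite subgroup has a nonempty affine subspace of fixed points, and such a subspace of least dimension is fixed by all of $D$. So we may assume that $D$ is linear, and apply Lemma~\ref{fin} or Lemma~\ref{inf}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

With a view to \S\,4 we begin in a wider setting. Let $H$ be a group, and let $L=L_0\supset\cdots\supset L_s=\{e\}$ be a central series of a subgroup $L$, consisting of normal subgroups of $H$. Put $Q=H/L$ and $M_j=L_{j-1}/L_j$. We assume that
\begin{equation}\label{hopf}
\text{for $b\in Q$, if $\theta(b)$ is surjective on $M_j$ then it is injective on $M_j$.}
\end{equation}
This holds for $\F$-pairs. We say that $b$ is {\it regular on $M_j$} if $\theta(b)$ is bijective on $M_j$, and {\it regular} if this holds for all $j$. A root will always mean a $k$-th root.

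\begin{lemma}\label{reg}
Let $b\in Q$ and $a=b^k$.

i) $P_k$ maps the coset $b$ onto the coset $a$ if and only if $b$ is regular, and it then does so bijectively.

ii) If $M_j$ is $k$-divisible, then $b$ is regular on $M_j$ if and only if it acts trivially on $M_j/(a-1)M_j$.
\end{lemma}

\begin{proof}
i) For $y\in H/L_j$ lying over $b$ and $w\in M_j$ we have
\begin{equation}\label{power}
(wy)^k=(\theta(b)w)\,y^k .
\end{equation}
By induction on $j$, if $b$ is regular on $M_1,\dots,M_j$ then each element of $H/L_j$ over $a$ has exactly one root over $b$. Suppose that $j$ is the first index at which $b$ is not regular, and let $g\in H/L_j$ lie over $a$. The roots over $b$ of elements of $M_jg$ lie in a single coset of $M_j$. By \eqref{power} their $k$-th powers fill only a coset of $\theta(b)M_j$, which is a proper subgroup by \eqref{hopf}.

ii) Put $W=M_j/(a-1)M_j$. Since $a-1=\theta(b)(b-1)$, the map $\theta(b)$ is surjective on $M_j$ if and only if it is surjective on $W$. If it is, then $(b-1)W=(b-1)\theta(b)W=0$. Conversely, if $b$ is trivial on $W$, then $\theta(b)$ acts on $W$ as multiplication by $k$, which is surjective.
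\end{proof}

Fix $a\in Q$ and let $B$ be its set of roots in $Q$. Call an element of $H/L_j$ over $a$ {\it good} if each of its roots in $H/L_j$ lies over an element that is regular on $M_1,\dots,M_j$. For $j=0$ the element $a$ itself is good.

Let $\bar g\in H/L_{j-1}$ be good, and let $Y$ be the subgroup of $H/L_{j-1}$ generated by its roots. Let $X$ be the set of $M_j$-conjugacy classes of lifts of $\bar g$ to $H/L_j$. Conjugation by $w\in M_j$ multiplies a lift by $(1-a)w$, so $X$ is an affine space over $W=M_j/(a-1)M_j$. As $Y$ centralises $\bar g$, it acts on $X$ by conjugation. This action is affine, and its linear part is induced by the action of $Q$ on $M_j$. Let $D$ be the resulting group of transformations of $X$.

\begin{lemma}\label{step}
i) $D$ is generated by elements of order dividing $k$. If $\langle B\rangle$ is abelian, or locally nilpotent, then so is $D$.

ii) If $M_j$ is $k$-divisible and $D$ has a free point in $X$, then $\bar g$ has a good lift to $H/L_j$.
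\end{lemma}

\begin{proof}
i) The action of $\bar g$ on $X$ can be computed with any lift, and each lift fixes its own class. So $\bar g$ acts trivially, which gives the first assertion.

Since $\bar g$ is good, Lemma~\ref{reg}(i) shows that distinct roots of $\bar g$ lie over distinct elements of $B$. Suppose that $c\in Y$ and a root $y$ have commuting images in $Q$. Then $cyc^{-1}$ is a root over the same element as $y$, and so equals $y$. It follows that the kernel of $Y\to\langle B\rangle$ is central in $Y$, and that $Y$ is abelian if $\langle B\rangle$ is. This gives the second assertion.

ii) Let $g$ be a lift whose class is free, and let $y$ be a root of $g$, lying over $b\in B$. The image of $y$ in $H/L_{j-1}$ is a root of $\bar g$, so $b$ is regular on $M_1,\dots,M_{j-1}$. This image fixes the class of $g$, and therefore acts trivially on $X$. Hence $b$ is trivial on $W$, and is regular on $M_j$ by Lemma~\ref{reg}(ii).
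\end{proof}

\noindent{\it Proof of Theorem~\ref{T1}.} We take $H=G$ and $L_j=N_j$. Assertion (i) is Lemma~\ref{reg}(i).

(ii) A root of $g$ commutes with $g$, so the condition is necessary. Conversely, if $b$ fixes the class of $g$, then some $y$ in the coset $b$ commutes with $g$. The element $y^kg^{-1}\in N$ commutes with $y$. By (i), applied to the identity coset, it has a unique root $w$ in $N$. By uniqueness $w$ commutes with $y$, and so $(w^{-1}y)^k=g$.

(iii) By (i) it suffices to find a good element of $G$ over $a$. In cases (a), (b) and (d) we do this by lifting good elements one step at a time.

In case (a) a good lift exists by Lemma~\ref{step} and Proposition~\ref{orbit}. In case (b) we use Lemma~\ref{abel} in place of the proposition. The linear parts of $D$ are finite in number, since they commute, have order dividing $k$, and so are simultaneously diagonalisable over $\overline\F$.

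In case (d), let $b\in B$ be regular on $V_1,\dots,V_{j-1}$ but not on $V_j$. By the proof of Lemma~\ref{reg}(i), the lifts of $\bar g$ with a root over $b$ form a proper affine subspace of the space of all lifts. Fewer than $|\F|$ such subspaces cannot cover that space, and any lift outside them is good.

In case (c), let $p$ be the characteristic of $\F$ and identify $A$ with a complement to $N$. If $a-1$ is invertible on every $V_j$, then $B^*=B$ and every element over $a$ is good. Otherwise let $j$ be the first index with $W=V_j/(a-1)V_j\neq0$. The image of $\langle B\rangle$ in $\GL(W)$ is locally nilpotent, so its $p$-elements form a normal subgroup $P$. This subgroup is unipotent, so the space $W'$ of $P$-coinvariants of $W$ is nonzero, by Kolchin's theorem. Each $b\in B$ acts on $W'$ with order dividing $k/p$, and therefore $\theta(b)=0$ on $W'$.

Choose $v\in V_j$ with nonzero image in $W'$. Every $b\in B$ is regular on $V_1,\dots,V_{j-1}$, so a root of $va\in G/N_j$ over $b$ has the form $wb$ with $w\in V_j$. Then \eqref{power} gives $v=\theta(b)w$, which is impossible. So any lift of $va$ to $G$ has no root, and in particular is good. \qed

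\section{Power maps of solvable linear groups}

We use two standard facts on nilpotent groups. Such a group is $k$-divisible if its abelianisation is. If it has no nontrivial $\pi$-element, then $P_k$ is injective on it.

The following lemma provides the divisible normal subgroup to which \S\,3 will be applied.

\begin{lemma}\label{comm}
Let $\ell$ be a prime and $H$ an $\ell$-divisible group such that $U=[H,H]$ is nilpotent. Let $Y=\{y\in H\mid y^\ell\in U\}$. Suppose that $U$ has a finite series $U=U_0\supset U_1\supset\cdots$ of normal subgroups of $H$, ending in $\{e\}$, such that $Y$ induces only finitely many automorphisms on each factor. Then $U$ is $\ell$-divisible.
\end{lemma}

\begin{proof}
Suppose not. Then the subgroup $U_*$ generated by the commutators and $\ell$-th powers of $U$ is proper. Let $i$ be the largest index with $U_iU_*=U$. Then $M=U/U_{i+1}U_*$ is a nontrivial elementary abelian $\ell$-group, and it is a quotient of $U_i/U_{i+1}$. The normal subgroup $Y$ acts on $M$ through a finite $\ell$-group, so $[Y,M]\neq M$. Passing to a quotient of $H$, we may therefore assume that $U$ is a nontrivial elementary abelian $\ell$-group centralised by $Y$.

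Each $u\in U$ equals $y^\ell$ for some $y\in Y$. For $h\in H$ we have $hyh^{-1}=cy$ with $c\in U$, so $huh^{-1}=c^\ell y^\ell=u$. Thus $U$ is central. It follows that $[h^\ell,h']=[h,h']^\ell=e$ for all $h,h'\in H$. As $H$ is $\ell$-divisible it is abelian, contradicting $U\neq\{e\}$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{T2}.} The condition is sufficient by Theorem~\ref{T1}(i). Assume that $G$ is $k$-divisible. If $\F$ is finite, then the image of $A$ in each $\GL(V_j)$ is finite and $k$-divisible, hence of order coprime to $k$, and so $B^*(a)=B(a)\neq\emptyset$ for all $a$. If $\F$ is infinite and $A$ is locally nilpotent, then Theorem~\ref{T1}(iii) applies.

So suppose that there is a homomorphism $\rho:G\to\GL_n(\K)$ with virtually solvable image, where $\K$ is algebraically closed, whose kernel $K$ satisfies $[G,K]\subset N\subset K$. Then $A$ is virtually solvable. Hence there is a normal subgroup $H\supset N$ of finite index $m$ in $G$ such that $H$ is triangularisable on each $V_j\otimes\overline\F$ and, after conjugation, $\rho(H)$ is upper triangular. Put $L=[H,H]N$ and $Q=H/L$.

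Let $\mathbf U_i$ be the group of upper unitriangular matrices whose first $i-1$ superdiagonals vanish. The subgroups $L\cap\rho^{-1}(\mathbf U_i)$, $1\le i\le n$, descend from $L$ to $L\cap K$. Since $L$ acts unipotently on each $V_j$, taking successive spaces of $L$-fixed vectors refines $\{N_j\}$ to a series on whose factors $L$ acts trivially. Together these form a central series $\{L_j\}$ of $L$, consisting of normal subgroups of $H$. Each factor $M_j$ is of one of the following types:
\begin{itemize}
\item[(I)] an additive subgroup of the $\K$-vector space $\mathbf U_i/\mathbf U_{i+1}$, on which $Q$ acts by diagonal matrices;
\item[(II)] the group $(L\cap K)/N$, on which $Q$ acts trivially;
\item[(III)] a finite-dimensional $\F$-vector space, on which $Q$ acts linearly.
\end{itemize}
The group $Q$ is abelian and $k\neq0$ in $\F$. So in each case
\begin{equation}\label{finite}
\text{$\{t\in Q\mid t^k=e\}$ acts on $M_j$ through a finite group.}
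\end{equation}

{\it Step 1: divisibility of the factors.} The map $P_k$ is bijective on the finite group $G/H$. So $m$ is coprime to $k$, and $H$ is $k$-divisible. By \eqref{finite} and Lemma~\ref{comm}, applied to the series $[H,H]\cap L_j$ and to each $\ell\in\pi$, the group $[H,H]$ is $k$-divisible. So is $N$. Hence the nilpotent group $L$ has $k$-divisible abelianisation, and is $k$-divisible.

The factors of type (I) have no nontrivial $\pi$-elements. This is clear if $k\neq0$ in $\K$. Otherwise $\rho(L)$ is $k$-divisible and has exponent dividing a power of $k$, so it is trivial.

Let $T$ be the subgroup of $\pi$-elements of $L$. It is $k$-divisible and normal in $G$. We have $T\subset K$ and $T\cap N=\{e\}$, so $[G,T]\subset T\cap N$ is trivial. Therefore any root of $gT$ in $G/T$ lifts to a root of $g$ in $G$, with the same action on the $V_j$. Passing to $G/T$, we may assume that $T$ is trivial, so that $L$ is uniquely $k$-divisible.

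Each $L_j$ is now $k$-divisible. For the terms inside $N$ this follows from the divisibility of the factors of type (III). For the others it holds because $L/L_j$ has no nontrivial $\pi$-element. Since roots in $L$ are unique, every $M_j$ is uniquely $k$-divisible. Condition \eqref{hopf} holds as well. For type (I), if $\theta(b)$ is surjective on $M_j$, then it is surjective on the $\K$-span of $M_j$, and hence injective. For the other types it is clear.

{\it Step 2: every $a\in Q$ has a regular root.} Consider the group $D$ of Lemma~\ref{step}, at any stage. It is abelian, of exponent dividing $k$. Any two roots of $a$ differ by an element of order dividing $k$, so $D$ has finitely many linear parts by \eqref{finite}. By Lemmas~\ref{abel} and~\ref{step}, good elements lift at every stage, and so there is a good element of $H$ over $a$. It has a root in $H$, and this root lies over a regular root of $a$.

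{\it Step 3: passage from $H$ to $G$.} Let $g\in G$, $h=g^m\in H$ and $a=hL$. Let $R$ be the set of regular roots of $a$ in $Q$, which is nonempty by Step~2. By Lemma~\ref{reg}(ii), $R$ is a coset of a subgroup of $Q$ of exponent dividing $k$. By Lemma~\ref{reg}(i), $R$ consists of the cosets of $L$ that $P_k$ maps onto $hL$. As $H$ and $L$ are normal in $G$, the set $R$ is therefore invariant under conjugation by $Z_G(h)$. This action is affine and factors through a group of order dividing $m$, so it fixes some $b\in R$. The unique root $z$ of $h$ in $b$ is then centralised by $Z_G(h)$, and in particular by $Z_G(g)$.

Choose integers $\alpha,\beta$ with $\alpha k+\beta m=1$, and put $y=g^\alpha z^\beta$. Then
\begin{equation}\label{final}
y^k=g,\qquad y^m=z,\qquad y\in Z(Z_G(g)).
\end{equation}
If $y$ had an eigenvalue $\zeta\neq1$ with $\zeta^k=1$ on some $V_j$, then $z$ would have the eigenvalue $\zeta^m\neq1$, contrary to the regularity of $b$. Hence $yN\in B^*(gN)$. \qed

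\medskip
\noindent{\it Proof of Corollary~\ref{lin}.} Let $H$ be a normal subgroup of finite index in $G$ that is upper triangular in a suitable basis over the algebraic closure. Put $L=[H,H]$ and $M_i=(L\cap\mathbf U_i)/(L\cap\mathbf U_{i+1})$. We show that (i)--(iii) are also equivalent to the following explicit condition:

\smallskip
{\it iv) $[G:H]$ is coprime to $k$, every $M_i$ is uniquely $k$-divisible, and every $a\in H/L$ has a $k$-th root that acts trivially on all the $M_i/(a-1)M_i$.}

\smallskip
Run Steps 1--3 with $N=K=\{e\}$; then $T$ is trivial, and no quotient is taken. Steps 1 and 2, with Lemma~\ref{reg}(ii), show that (i) implies (iv). Step~3 uses only (iv), so (iv) implies (ii) by \eqref{final}. If $g$ centralises a subset $S$, then $S\subset Z_G(g)$, so every element of $Z(Z_G(g))$ centralises $S$. Thus (ii) implies (iii). Clearly (iii) implies (i). \qed

\section{Exponential elements of Lie groups}

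We use McCrudden's theorem \cite{Mc}: an element of a connected Lie group lies in the image of the exponential map if and only if it has $k$-th roots for all $k$.

\medskip
\noindent{\it Proof of Corollary~\ref{exp}.} Here $(G,N)$ is an $\R$-pair. A one-parameter subgroup as in the statement contains an element of $B^*$ for each $k$. So the condition is sufficient, by Theorem~\ref{T1}(i) and McCrudden's theorem.

Conversely, suppose that $xN$ lies in the image of the exponential map. By Theorem~\ref{T1}(iii), $B^*$ is nonempty for every $k$. Since $A$ is connected and nilpotent, its exponential map is surjective, and $\exp^{-1}(a)=\xi+\Gamma$, where $\Gamma=\exp^{-1}(e)$ is a discrete subgroup of the centre of its Lie algebra. Let $\Lambda$ be the finite set of weights $\lambda$ of this Lie algebra on the $V_j\otimes\C$ for which $e^{\lambda(\xi)}=1$. The map $\phi(\eta)=(\lambda(\eta)/2\pi i)_{\lambda\in\Lambda}$ takes $\xi$ and $\Gamma$ into $\Z^\Lambda$.

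An element of $B^*$ has the form $\exp((\xi+\gamma)/k)$ with $\gamma\in\Gamma$, and its regularity means that $\phi(\xi+\gamma)\in k\Z^\Lambda$. Thus the class of $\phi(\xi)$ in the finitely generated abelian group $\Z^\Lambda/\phi(\Gamma)$ is divisible by every $k$, and so is zero. Choose $\eta\in\xi+\Gamma$ with $\phi(\eta)=0$. Then $\eta$ is nilpotent on the generalised $1$-eigenspace of $a=\exp\eta$ in each $V_j$. So it equals $\log a$ there, and annihilates the vectors fixed by $a$. The subgroup $\{\exp t\eta\}$ is as required. \qed

\section{Limits of the criterion}

\begin{example}\label{ex1}
Let the characteristic $p$ of $\F$ divide $k$. Let $G$ be a divisible abelian $p$-group in which the subgroup $N$ of elements killed by $p$ is isomorphic to $\F$. Then $N\subset P_k(G)$, while $B^*(e)$ is empty because $\theta(b)=k=0$ on $N$. In $N\times A$ no nontrivial element of $N$ is a $k$-th power.
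\end{example}

\begin{example}\label{ex2}
Let $|\F|=q$, let $k$ be coprime to $q$, and let a prime $\ell$ dividing $k$ satisfy (E1) or (E2). We first find an $\ell$-group $D\subset\GL(V)$ and a homomorphism $\phi:D\to\Z/\ell\Z$ such that every vector is fixed by some $d\in D$ with $d^\ell=e$ and $\phi(d)=1$.

If $q-1$ is a power of $2$, let $D$ be the group of monomial matrices of determinant $\pm1$ on $V=\F^2$, with $\det d=(-1)^{\phi(d)}$. A vector $(z,w)$ with $zw\neq0$ is fixed by $\left(\begin{smallmatrix}0&z/w\\ w/z&0\end{smallmatrix}\right)$. The other vectors are fixed by diagonal reflections.

If $q+1$ is a power of $2$, let $V$ be the field with $q^2$ elements. Let $D$ consist of the maps $z\mapsto cz^{q^i}$ with $c^{q+1}=1$ and $i\in\{0,1\}$, and let $\phi$ take the value $i$ on such a map. A vector $v\neq0$ is fixed by the involution $z\mapsto v^{1-q}z^q$.

If $\ell$ is odd and $\ell+1$ is a power of $q$, let $\E\supset\F$ have $\ell+1$ elements, with $\E^*=\langle\zeta\rangle$, and let $V=\E^\ell$. Let $D$ be generated by the diagonal matrices and the cyclic shift $\sigma$, and put $\phi(\mathrm{diag}(\zeta^{n_i})\sigma^j)=j+\sum n_i$. A vector with a zero coordinate is fixed by a diagonal matrix with one entry $\zeta$ and the others $1$. Any other vector is fixed by a diagonal conjugate of $\sigma$.

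In each case let $A=\{(d,t)\in D\times\Z\mid\phi(d)\equiv t \bmod\ell\}$, which is nilpotent. Let $G=V\rtimes A$, $N=V$ and $a=(e,k)$. Then $a$ acts trivially on $V$, while each of its roots has the form $(d,1)$ with $d\neq e$. So $B^*$ is empty. But each $v\in V$ is fixed by some root $b$, and then $va=((k^{-1}v)\,b)^k$.
\end{example}

\begin{example}\label{ex3}
Let $k\geq2$ be coprime to the characteristic of $\F$. Let $\zeta$ be a root of unity of prime order $\ell$ dividing $k$, and let $\E=\F(\zeta)$. Let $G=\E^2\rtimes\langle t\rangle$, where $t$ has infinite order and acts as $\zeta\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $N$ be the first coordinate axis and $x=t^k$. Then $A=\E\rtimes\langle t\rangle$ is metabelian and linear.

The element $x$ acts as $\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$, so $(1-x)\E^2=N$. Hence all elements of $xN$ are conjugate to $t^k$, and $xN\subset P_k(G)$. But every root $b$ of $a=xN$ acts on $N$ as $\zeta$, so $\theta(b)=0$ on $N$. Thus $B^*$ is empty, and by \eqref{power} the only $k$-th power over $a$ in $N\rtimes A$ is $a$ itself.
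\end{example}

\begin{example}\label{ex4}
Let $G=\C[z]\rtimes\R$, where $t\in\R$ acts by $f(z)\mapsto e^{it}f(z+t)$. For all $t$ and $k$, the operator $\theta(t)$ is a nonzero power series in $d/dz$, and so is surjective on $\C[z]$. By \eqref{power}, $P_k$ is surjective on $G$ for all $k$. Let $N$ be the space of constants, so that $(G,N)$ is a $\C$-pair with $A$ metabelian. Let $a$ be the image of the real number $2\pi$. It acts trivially on $N$, while all its $k$-th roots act as $e^{2\pi i/k}$. So $B^*(a)$ is empty for $k\geq2$. Moreover $Z_G(N)=\C[z]\rtimes2\pi\Z$ is not $k$-divisible, so linearity is also needed in Corollary~\ref{lin}.
\end{example}

\begin{example}\label{ex5}
This example is based on the classical description of rigid motions as screw motions. For $\epsilon\in\{0,1\}$ let $N^\epsilon$ be the set $\R^3\times\R^3$ with the product
$$(u,v)(u',v')=(u+u',\,v+v'+\epsilon\,u\times u').$$
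Let $A=\SU(2)$ act on both factors by rotations, and put $G^\epsilon=N^\epsilon\rtimes A$. Both $\R$-pairs have $V_1=V_2=\R^3$. If $a=1$ then $1\in B^*(a)$. If $a\neq\pm1$, then $a$ and its roots act as nontrivial rotations about the same axis, so again $B^*(a)\neq\emptyset$. The square roots of $-1$ act as half-turns, so $B^*(-1)$ is empty for $k=2$.

In $N^1$ every element is conjugate to some $(u,v)$ with $u$ and $v$ on a common line. The latter is fixed by a circle subgroup of $A$, which contains roots of $-1$ of all orders. By Theorem~\ref{T1}(ii), $P_k$ is surjective on $G^1$ for all $k$. In $G^0$, if $u$ and $v$ are linearly independent then only $\pm1$ fix $(u,v)$, so the element $(u,v)\cdot(-1)$ is not a square. Thus $G^1$ is exponential and $G^0$ is not, although the modules $V_j$ are the same.
\end{example}

\noindent{\it Proof of Theorem~\ref{T3}.} Assertion (i) follows from Theorem~\ref{T1}(iii) and Examples~\ref{ex1} and~\ref{ex2}. Assertion (iii) follows from Examples~\ref{ex1} and~\ref{ex3}, and (iv) from Examples~\ref{ex4} and~\ref{ex5}.

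In (ii), local nilpotence is sufficient by Theorem~\ref{T1}(iii). Suppose that some group in $\mathcal V$ is not locally nilpotent. A finitely generated solvable group that is not nilpotent has a finite quotient that is not nilpotent \cite[\S\,15.5]{R}. By Schmidt's description of minimal non-nilpotent groups \cite[\S\,9.1]{R}, a finite non-nilpotent group has a section $S=\F_p(\zeta)\rtimes\langle\zeta\rangle$, where $\zeta$ is a root of unity of prime order $\ell\neq p$. So $\mathcal V$ contains such a group $S$.

Now take $\F=\overline\F_p$ and $k=\ell$ in Example~\ref{ex3}; this pair is admissible. As $\F$ is a vector space over $\F_p(\zeta)$, the group $A=\F\rtimes\langle t\rangle$ embeds in the direct product of $\Z$ and copies of $S$. Hence $A\in\mathcal V$, and \eqref{crit} fails for it. \qed

\end{document}
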